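\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\centering}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem*{conj}{Conjecture}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\N}{\mathbf N}
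\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bL}{\mathbf L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\wt}{\widetilde}

\title{\bf Degree inequalities in Alperin--McKay correspondences for the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a $2$-block of an arbitrary finite group and let $b$ be its Brauer correspondent. We prove that there is a bijection from the height zero characters of $B$ to those of $b$ which never increases degrees. This establishes Giannelli's refinement of the Alperin--McKay conjecture for the prime $2$. We also prove, for every prime $p$ and every $p$-block $B$, that the $p'$-part of $\dim(b)$ is at most the $p'$-part of $\dim(B)$.
\end{abstract}

\section*{Introduction}

Let $B$ be a $p$-block of a finite group $G$, with defect group $D$ and Brauer correspondent $b$ in $\N_G(D)$. The Alperin--McKay conjecture predicts that the sets $\Irr_0(B)$ and $\Irr_0(b)$ of height zero characters have the same size. The McKay conjecture, its block-free counterpart, is now a theorem of Cabanes and Sp\"ath \cite{CS}, and Ruhstorfer \cite{Ruh} proved the Alperin--McKay conjecture for $p=2$. Neither theorem compares the sizes of the degrees on the two sides.

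For $p$-solvable groups such a comparison is known. Extending work of Turull \cite{Tur} and Rizo \cite{Riz}, Mart\'inez and Rossi \cite{MR} found a bijection under which each local degree divides the corresponding global one. This cannot hold in general. The Sylow $2$-normaliser of $J_1$ has irreducible characters of degree $3$, while the odd degrees of $J_1$ are $1$, $77$, $133$ and $209$. Giannelli \cite{Gia} proposed that an inequality survives in all finite groups.

\begin{conj}[Giannelli]
There is a bijection $\Omega:\Irr_0(B)\to\Irr_0(b)$ with $\Omega(\chi)(1)\leq\chi(1)$ for all $\chi\in\Irr_0(B)$.
\end{conj}

Most work so far concerns the block-free version, which only involves characters of $p'$-degree. Giannelli proved that version for symmetric groups. Hung, Mart\'inez and Navarro \cite{HMN} reduced it to simple groups and proved it for $p=2$, and G\'omez-Taberner \cite{GT} treated their condition for sporadic groups. Law \cite{Law} proved its consequence for sums of squares of degrees, and Huang and Li \cite{HL} proposed an analogue for Alperin weights. Our main result settles the conjecture for all $2$-blocks, of any defect.

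\begin{thml}\label{A}
Let $G$ be a finite group, let $B$ be a $2$-block of $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $\N_G(D)$. Then there is a bijection
\[\Omega:\Irr_0(B)\to\Irr_0(b)\]
such that $\Omega(\chi)(1)\leq\chi(1)$ for every $\chi\in\Irr_0(B)$.
\end{thml}

The proof uses Ruhstorfer's theorem, and hence the classification of finite simple groups, but it does not use the construction of his bijections. The new tool is Proposition \ref{green}, which holds for every prime. It shows that any bijection satisfying the inductive Alperin--McKay condition can be modified so as to agree with the Green correspondence on the characters that are locally as small as possible. For $p=2$, the modified bijection automatically satisfies the inequality in blocks of inertial index at most $3$. Few $2$-blocks of quasisimple groups have a larger inertial index, and for those we estimate the degrees directly. We then reduce the conjecture to simple groups, again for every prime. For odd primes we do not verify the resulting condition, so the conjecture is not proved here in that case.

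Mart\'inez and Rossi also showed that $\dim(b)$ divides $\dim(B)$ when $G$ is $p$-solvable, and observed that this fails for $A_5$. Here too an inequality survives, and its proof does not need the classification.

\begin{thml}\label{B}
Let $p$ be any prime, and let $B$ be a $p$-block of a finite group with Brauer correspondent $b$. Then $\dim(b)_{p'}\leq\dim(B)_{p'}$.
\end{thml}

Section \ref{s1} contains the general results on blocks, including Proposition \ref{green}. Section \ref{s2} deals with $2$-blocks of quasisimple groups of large inertial index. Theorems \ref{A} and \ref{B} are proved in Sections \ref{s3} and \ref{s4}.

\section{Preliminary results}\label{s1}

We follow the notation of \cite{N98,N18}. Let $\cO$ be a sufficiently large complete discrete valuation ring of characteristic $0$, with algebraically closed residue field $\Bbbk$ of characteristic $p$. The idempotent of a block $B$ is $1_B$. The defect $d(\chi)$ of $\chi\in\Irr(G)$ is given by $p^{d(\chi)}=(|G|/\chi(1))_p$. We write $\Irr_0(G\mid D)$ for the set of height zero characters in the blocks with defect group $D$. The following facts from \cite[Chapters 4 and 6]{N98} will be used, together with the transitivity of block induction.
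\begin{itemize}
\item[(B1)] If $\psi\in\Irr(H)$ and $\psi^G$ is irreducible, then $\bl(\psi)^G=\bl(\psi^G)$ and $d(\psi)=d(\psi^G)$.
\item[(B2)] If $\bl(\psi)^G=B$ and $d(\psi)=d(B)$, then $\psi$ has height zero and the defect groups of $\bl(\psi)$ are defect groups of $B$.
\item[(B3)] If $b$ is the Brauer correspondent of $B$ in $\N_G(D)\leq H\leq G$, then $b^H$ is the only block of $H$ that has defect group $D$ and induces $B$.
\end{itemize}

Let $B$ have defect group $D$ and Brauer correspondent $b$ in $N=\N_G(D)$, and put $C=\C_G(D)$. Choose a block of $DC$ covered by $b$, with canonical character $\theta$ and stabiliser $T$ in $N$. Define
\[e(B)=|T:DC|,\qquad m(B)=|N:T|\,\theta(1),\qquad \mu(\chi)=\chi(1_b)/m(B)\quad(\chi\in\Irr_0(B)).\]
The number $e(B)$ is the inertial index of $B$, and it is prime to $p$. The idea of comparing degrees through $1_b$ is due to Linckelmann; see \cite[Section 4]{HL}.

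\begin{lem}\label{local}
Write $m=m(B)$.
\begin{enumerate}
\item The degree of every ordinary or Brauer character in $b$ is divisible by $m$, and $m_p=|N:D|_p$. If $\psi\in\Irr_0(b)$, then $\psi(1)/m$ divides $e(B)$.
\item If $\chi\in\Irr_0(B)$, then $\mu(\chi)$ is a positive integer prime to $p$, and $\chi(1)\geq\mu(\chi)m$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 9.12]{N98}, the block of $\theta$ has a single irreducible Brauer character, of degree $\theta(1)$. Its ordinary characters have degrees $\theta(1)\lambda(1)$ with $\lambda\in\Irr(D)$, and $\theta(1)_p=|DC:D|_p$. So (i) follows from Clifford theory and the Fong--Reynolds correspondence.

The number $\chi(1_b)$ is the degree of the $b$-part of $\chi_N$. It is therefore a multiple of $m$ and at most $\chi(1)$. Since $1_b$ is a relative trace from $D$, the central element $\Tr_N^G(1_b)$ has the same image under $\Br_D$ as $1_b$. Hence the scalar $|G:N|\chi(1_b)/\chi(1)$ by which it acts is a unit of $\cO$. Thus $\chi(1_b)_p=|N:D|_p$, and (ii) follows.
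\end{proof}

We recall the block isomorphisms of Navarro and Sp\"ath \cite{NS}. Let $(A,X,\chi)$ and $(H,N,\psi)$ be character triples with $A=XH$ and $N=X\cap H$, and suppose that $\C_A(D)\leq H$ for a defect group $D$ of $\bl(\psi)$. One writes $(A,X,\chi)\geq_b(H,N,\psi)$ if there are associated projective representations $\cP$ and $\cP'$ with the following properties.
\begin{itemize}
\item Their factor sets agree on $A/X\cong H/N$, and they take the same scalar values on $\C_A(X)$.
\item Let $X\leq J\leq A$, and let $\cQ$ be an irreducible projective representation of $J/X$ with the inverse factor set. Then the block of $J\cap H$ containing $\cP'\otimes\cQ$ induces the block of $J$ containing $\cP\otimes\cQ$.
\end{itemize}

Let $X\trianglelefteq G$, let $D$ be a $p$-subgroup of $X$, and put $H=\N_G(D)$. An \textbf{AM bijection} for $(G,X,D)$ is an $H$-equivariant bijection $\Omega:\Irr_0(X\mid D)\to\Irr_0(\N_X(D)\mid D)$ such that
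\[(G_\chi,X,\chi)\geq_b(H_\chi,\N_X(D),\Omega(\chi))\qquad\text{for all }\chi.\]
Such a bijection maps each block to its Brauer correspondent. We call it \textbf{monotone} if $\Omega(\chi)(1)\leq\chi(1)$ for all $\chi$.

\begin{thm}[{\cite[Theorem 7.1]{NS}, \cite{Ruh}}]\label{iam}
If the non-abelian simple groups involved in $X$ satisfy the inductive Alperin--McKay condition for $p$, then there is an AM bijection for $(G,X,D)$. For $p=2$, every non-abelian simple group satisfies this condition.
\end{thm}

The next result is the key to Theorem \ref{A}.

\begin{pro}\label{green}
If there is an AM bijection for $(G,X,D)$, then there is one which sends each $\chi$ with $\mu(\chi)=1$ to a character of degree $m(\bl(\chi))$.
\end{pro}

\begin{proof}
Put $N=\N_X(D)$ and $H=\N_G(D)$. Let $\mathcal T$ be the set of $\chi\in\Irr_0(X\mid D)$ with $\mu(\chi)=1$. For $\chi\in\mathcal T$, let $b$ be the Brauer correspondent of $\bl(\chi)$ and let $\chi^*$ be the $b$-part of $\chi_N$. By Lemma \ref{local}(i), $\chi^*$ is irreducible, has height zero and remains irreducible modulo $p$. The map $\chi\mapsto\chi^*$ is $H$-equivariant.

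\emph{The map is injective.} Let $V$ be an $\cO X$-lattice affording $\chi$. Its summand $U=1_bV$ is an $\cO N$-lattice affording $\chi^*$. As $\chi^*$ has height zero, $U$ has vertex $D$. By the Burry--Carlson--Puig theorem \cite[Chapter 4, Section 4]{NT}, $V$ is the Green correspondent of $U$. Since $\chi^*$ is irreducible modulo $p$, it determines $U$ up to isomorphism. Hence it determines $\chi$.

\emph{We have $(G_\chi,X,\chi)\geq_b(H_\chi,N,\chi^*)$.} The Frattini argument gives $G_\chi=XH_\chi$. Choose a projective representation $\cP$ of $G_\chi$ associated with $\chi$ whose factor set has finite order, and choose $V$ stable under $\cP$. Then $U$ is stable under $\cP(H_\chi)$. This defines a projective representation $\cP'$ associated with $\chi^*$, with the same factor set and the same scalars on $\C_{G_\chi}(X)$.

Let $X\leq J\leq G_\chi$ and $\cQ$ be as in the definition, with $\cQ$ realised over $\cO$. Let $\omega$ and $\omega'$ be the central characters of $\cP\otimes\cQ$ and $\cP'\otimes\cQ$. Write $z\in\Z(\cO J)$ as $z=z_0+\sum_{\bar x\in J/X}z_{\bar x}$, where $z_0$ is supported on $J\cap H$ and $z_{\bar x}$ is supported on the elements of the coset $\bar x$ outside $H$. Each $z_{\bar x}$ is $N$-invariant, so $1_b\cP(z_{\bar x})1_b$ acts on $U$ as a scalar $a_{\bar x}\in\cO$. Computing the action of $1_bz1_b$, we find that
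\[\omega(z)\,\mathrm{id}=\omega'(z_0)\,\mathrm{id}+\sum_{\bar x}a_{\bar x}\cQ(\bar x).\]
No element of $J\setminus H$ centralises $D$. Therefore $a_{\bar x}\,\mathrm{id}_U$ is a sum of relative traces $\Tr_Q^D$ with $Q<D$. If $a_{\bar x}$ were a unit, then by Rosenberg's lemma every indecomposable summand of $U_D$ would have a vertex smaller than $D$. This is impossible because $U$ has vertex $D$. So $\omega(z)$ and $\omega'(z_0)$ have the same image in $\Bbbk$, as required.

\emph{Rearranging a given AM bijection $\Omega$.} Abbreviate the relation between triples to $\chi\geq_b\psi$. For four characters with the same stabiliser in $H$, we claim that
\begin{equation}\label{zigzag}
\chi_1\geq_b\psi_1,\quad\chi_2\geq_b\psi_1,\quad\chi_2\geq_b\psi_2\quad\Longrightarrow\quad\chi_1\geq_b\psi_2.
\end{equation}
Up to similarity, two projective representations associated with the same character differ by a scalar function on the quotient group. Multiplying both members of a pair $(\cP,\cP')$ by one such function preserves the defining conditions. So the three relations can be realised by pairs $(\cP_1,\cP'_1)$, $(\cP_2,\cP'_1)$ and $(\cP_2,\cP'_2)$. Then $(\cP_1,\cP'_2)$ satisfies the defining conditions too.

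We finish with a standard cancellation argument. Put $\Omega'(\chi)=\chi^*$ for $\chi\in\mathcal T$. For $\chi\notin\mathcal T$, put $\chi_0=\chi$ and, as long as $\Omega(\chi_i)\in\mathcal T^*$, define $\chi_{i+1}\in\mathcal T$ by $\chi_{i+1}^*=\Omega(\chi_i)$. The $\chi_i$ are distinct, so the sequence ends at some $\chi_r$, and we put $\Omega'(\chi)=\Omega(\chi_r)$. Since $\Omega$ and $*$ are equivariant and injective, so is $\Omega'$. Hence $\Omega'$ is a bijection, and by \eqref{zigzag} it is an AM bijection.
\end{proof}

We also need some Clifford theory of blocks. It goes back to Murai (see \cite{Mur} and \cite[Section 2]{NS}), and we include a proof. Let $K\trianglelefteq T$ and let $\theta\in\Irr(K)$ be $T$-invariant. Choose an associated projective representation $\cP$ whose factor set has finite order. It determines a finite central extension $\wt T$ of $T/K$ by a cyclic group $Z$, and a faithful $\lambda\in\Irr(Z)$. For $K\leq J\leq T$, let $\wt J$ be the preimage of $J/K$. Tensoring with $\cP$ gives a bijection
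\[\Irr(\wt J\mid\lambda)\to\Irr(J\mid\theta),\qquad\eta\mapsto\theta*\eta,\]
with $(\theta*\eta)(1)=\theta(1)\eta(1)$ and $d(\theta*\eta)=d(\theta)+d(\eta)-d(\lambda)$; see \cite[Chapter 5]{N18}. For a $p$-subgroup $D$ of $T$, let $D^\sharp$ be the unique Sylow $p$-subgroup of $\wt{DK}$.

\begin{lem}\label{cliff}
Let $\eta\in\Irr(\wt T\mid\lambda)$.
\begin{enumerate}
\item If $\eta'\in\Irr(\wt J\mid\lambda)$ and $\bl(\eta')^{\wt T}=\bl(\eta)$, then $\bl(\theta*\eta')^T=\bl(\theta*\eta)$.
\item If $\theta*\eta\in\Irr_0(T\mid D)$, then $\theta\in\Irr_0(K\mid D\cap K)$ and $\eta\in\Irr_0(\wt T\mid D^\sharp)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be the quotient of $\cO\wt T$ by the relations $z=\lambda(z)$, $z\in Z$. This twisted group algebra of $T/K$ has a basis $\{u_{\bar x}\}$ for which $x\mapsto\cP(x)\otimes u_{\bar x}$ is a homomorphism, where $\cP$ acts on a lattice. By Schur's lemma, this homomorphism sends $a\in(\cO T)^K$ to an element $1\otimes\rho(a)$. The map $\rho$ is $T$-equivariant and commutes with truncation to subgroups containing $K$. Also, for each $U\leq\wt T$, the fixed points $A^U$ are spanned by images of $U$-orbit sums in $\wt T$. Thus for $z\in\Z(\cO T)$ we can lift $\rho(z)$ to some $\tilde z\in\Z(\cO\wt T)$. We have $\omega_{\theta*\eta}(z)=\omega_\eta(\tilde z)$, and the same equation holds for $\eta'$ and the truncations of $z$ and $\tilde z$. This proves (i).

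For (ii), take $z=1_{\bl(\theta*\eta)}$. It is a relative trace from $D$, and so from $DK$. We can therefore choose $\tilde z$ to be a relative trace from $D^\sharp$. Since $\omega_\eta(\tilde z)=1$, the group $D^\sharp$ contains a defect group of $\bl(\eta)$. Moreover, $D\cap K$ is a defect group of $\bl(\theta)$ by \cite[Theorem 9.26]{N98}. Hence
\[|D|=p^{d(\theta)}\,p^{d(\eta)-d(\lambda)}\leq|D\cap K|\,|DK/K|=|D|.\]
Equality in both factors gives (ii).
\end{proof}

\section{Quasisimple groups}\label{s2}

In this section $p=2$ and $X$ is the universal covering group of a non-abelian simple group $S$. We fix a block $B$ of $X$ with defect group $D$ and Brauer correspondent $b$ in $N=\N_X(D)$, and write $e=e(B)$ and $m=m(B)$.

\begin{thm}\label{qs}
Suppose that $e\geq5$. Let $1_X\neq\chi\in\Irr_0(B)$ and $\psi\in\Irr_0(b)$. Then either $\psi(1)\leq\chi(1)$, or $B$ has maximal defect, $\psi$ is invariant under the stabiliser of $D$ in $\Aut(X)$, and $\chi$ is not $\Aut(X)$-invariant.
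\end{thm}

We prove this in a series of lemmas, assuming throughout that $e\geq5$. Recall that $e$ is odd and divides $|\Aut(D)|$, and that factoring out a central $2$-subgroup does not change it. In particular $D$ is not central and cannot be generated by two elements. For $P\leq L$ we write $\Out_L(P)=\N_L(P)/P\C_L(P)$.

We use the following consequence of Kondrat'ev's theorem \cite{Kon}. Let $S$ be a non-abelian simple group that is not of Lie type in characteristic $2$, and let $P$ be a Sylow $2$-subgroup. Then $\Out_S(P)=1$, except in these cases.
\begin{itemize}
\item It has order $3$ for $J_2$, $J_3$, $Suz$ and $HN$.
\item It has order $21$ for $J_1$ and ${}^2G_2(q)$.
\item It is elementary abelian of order $3^{t(k)}$ for $\mathrm{PSp}_{2k}(q)$ with $k\geq1$ and $q\equiv\pm3\pmod 8$. Here $t(k)$ is the number of non-zero binary digits of $k$.
\end{itemize}
The Sylow $2$-subgroups of the Tits group are self-normalising.

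\begin{lem}\label{spor}
Theorem \ref{qs} holds if $S$ is alternating, sporadic, ${}^2F_4(2)'$, $\mathrm{PSU}_4(3)$, $\Omega_7(3)$, $G_2(3)$ or ${}^2G_2(q)$ with $q\geq27$.
\end{lem}

\begin{proof}
A non-trivial defect group of $A_n$ is a Sylow $2$-subgroup of some $A_{2w}$, with support of size $2w$. Its automiser has odd part $3$ if $w=2$, and $1$ otherwise. The defect groups of $3.A_6$ and $3.A_7$ embed in $D_8$. So $S$ is not alternating.

If $B$ has maximal defect, then $S=J_1$ or ${}^2G_2(q)$, and $N\cong2^3{:}7{:}3$. Thus $\psi(1)\leq7<\chi(1)$. The other defect groups of ${}^2G_2(q)$ have order at most $4$.

For the remaining groups $X/\mathbf O_2(\Z(X))$, the blocks of non-maximal defect are known; see \cite{Lan}, \cite{Mod} and \cite[Section 6]{EKKS}. Except in $Ly$, their defect groups have order at most $16$, and the only one that is elementary abelian of order greater than $4$ belongs to a block of $Co_3$, of defect $3$. If a $2$-group of order at most $16$ is not elementary abelian, then the odd part of the order of its automorphism group is at most $3$. For $Co_3$ we have $N\cong(2^3{:}7{:}3)\times S_3$ by \cite{KMN}, so $\psi(1)\leq14<2^7\leq\chi(1)$.

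Finally let $X=Ly$, and let $z\in\Z(D)$ be an involution. Then $D$ is a defect group of a block of $\C_X(z)\cong2.A_{11}$. Since $D$ is not a Sylow subgroup, $D/\langle z\rangle$ is a Sylow $2$-subgroup of $A_8$. Hence $|\Z(D)|\leq4$, and the stabiliser of $z$ in the inertial quotient of $B$ is trivial. This gives $e\leq3$, a contradiction.
\end{proof}

We regard $\mathrm{PSL}_2(7)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSp}_4(3)$ as groups in odd characteristic. The estimates in the next lemma are of the kind used in \cite{HMN} for characters of odd degree.

\begin{lem}
Theorem \ref{qs} holds for the remaining groups of Lie type in characteristic $2$.
\end{lem}

\begin{proof}
All blocks of non-central defect have maximal defect. As $X$ is perfect and $\chi(1)$ is odd, $\chi$ is trivial on $\mathbf O_2(\Z(X))$. Thus $\chi$ is a character of the corresponding group $Y$ of simply connected type. Let $T$ be a maximally split torus of $Y$. Then $m=1$ and $e=|T:\Z(Y)|$, so $\psi(1)\leq|T:\Z(Y)|$.

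For a Steinberg or Chevalley group over $\mathbb F_q$ we have $|T|=\prod_o(q^{|o|}-1)$, where $o$ runs over the orbits on the simple roots. For ${}^2B_2(q)$ and ${}^2F_4(q)$ we have $|T|=q-1$ and $(q-1)^2$ respectively. The Landazuri--Seitz bounds \cite{LS} now give $\chi(1)\geq|T:\Z(Y)|$, except possibly when $Y=\SU_n(q)$ with $n$ odd. In that case
\[|T|=(q^2-1)^{(n-1)/2},\qquad\chi(1)\geq\frac{q^n-q}{q+1}>\frac{|T|}{3},\]
so we may assume that $\Z(Y)=1$. Then $X=Y$.

Suppose that $\psi(1)>\chi(1)$. The group $N/D'$ is a direct product of $(n-1)/2$ copies of $\mathbb F_{q^2}\rtimes\mathbb F_{q^2}^\times$. So $\psi$ is its unique irreducible character of degree $|T|$, and is invariant. By \cite[Theorem 4.1]{TZ}, the non-trivial irreducible characters of $X$ of degree less than $|T|$ are Weil characters $\zeta_i$, where $i\in\mathbb Z/(q+1)$. The degree of $\zeta_0$ is even, so $\chi=\zeta_i$ with $i\neq0$. The transpose-inverse automorphism sends $\zeta_i$ to $\zeta_{-i}$, and $-i\neq i$ because $q+1$ is odd.
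\end{proof}

From now on $X=\bX^F$, where $\bX$ is simple and simply connected and $F$ is a Frobenius map for an $\mathbb F_q$-structure, with $q$ odd. Let $X^*$ be the dual group. By \cite{BM}, there is a semisimple element $s\in X^*$ of odd order such that $\Irr(B)$ lies in the union of the Lusztig series $\mathcal E(X,st)$, with $t$ a $2$-element of $\C_{X^*}(s)$. Therefore
\begin{equation}\label{ss}
\chi(1)\geq|X^*:\C_{X^*}(s)|_{q'}.
\end{equation}
We use two further results.

\begin{itemize}
\item[(L1)] \cite[Theorem 7.7]{BDR}. Suppose that the connected centraliser of $s$ is a Levi subgroup, dual to $\bL\leq\bX$, and put $L=\bL^F$. Let $\kappa$ be the number of $F$-fixed components of the centraliser of $s$. There is a group $L\trianglelefteq\widehat L\leq\N_X(\bL)$, with $\widehat L/L$ cyclic of order $\kappa$, which has a block with a defect group in common with $B$ and an equivalent Brauer category. This block covers the product of a linear character with a unipotent block of $L$. The number $\kappa$ is odd. It equals $1$ outside types $A$ and $E_6$, and $\kappa\leq3$ in type $E_6$. The hypothesis on $s$ always holds in types $A$, $B$, $C$ and $D$.
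\item[(L2)] \cite{Eng}, \cite[Theorem 21.14]{CE}. If all components of a connected reductive group have classical type, then its only unipotent $2$-block is the principal block. If it has a single component, of type $G_2$, $F_4$ or $E_6$, then the other unipotent $2$-blocks have central defect. In the simply connected groups of types $E_7$ and $E_8$, the other unipotent $2$-blocks of non-central defect come from a Levi subgroup of type $E_6$. Their defect groups have a normal subgroup $A$, the $2$-part of the centre of that Levi subgroup. In type $E_7$, the group $A$ is cyclic of index $2$. In type $E_8$, we have $A\cong C_{2^a}\times C_{2^a}$ with $a\geq2$, and the quotient is a Sylow $2$-subgroup of the Weyl group of type $G_2$, acting naturally on $A$.
\end{itemize}

If the unipotent block in (L1) is principal, then we may take $D$ to be a Sylow $2$-subgroup of $L$, and
\begin{equation}\label{ebound}
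e\ \text{ divides }\ |\Out_{\widehat L}(D)|,\ \text{ which divides }\ \kappa\,|\Out_L(D)|.
\end{equation}

Write $L_0=[\bL,\bL]^F=L_1\times\cdots\times L_u$, with one factor for each $F$-orbit of simple components. Call $L_i$ \textbf{special} if $L_i\cong\Sp_{2k_i}(q_i)$ with $k_i\geq1$ and $q_i\equiv\pm3\pmod8$, and $L$ induces only inner automorphisms on $L_i$.

\begin{lem}\label{levi}
Let $P$ be a Sylow $2$-subgroup of $L$.
\begin{enumerate}
\item $L=L_0P\C_L(P)$, and $|\Out_L(P)|$ divides the product of the numbers $3^{t(k_i)}$ over the special factors.
\item There is at most one special factor. There is none if $X$ has type $G_2$, ${}^3D_4$, $F_4$, $E_6$, ${}^2E_6$ or $E_8$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $P$ normalises an $F$-stable maximal torus $\mathbf T$ of $\bL$ \cite[II, Section 5]{SS}. Put $T=\mathbf T^F$, so that $L=L_0T$ and $T_2\leq P$. Now $T_{2'}=[T_{2'},P]\C_{T_{2'}}(P)$ and $[T,P]\leq L_0$. Hence $L=L_0P\C_L(P)$. This argument works in any connected reductive group.

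It follows that $\Out_L(P)$ is induced by a $2$-complement $R$ of $\N_{L_0}(P)$. We have $[R,P]\leq P\cap L_0$. So by coprime action $\Out_L(P)$ embeds in the $P$-fixed points of $\prod_i\Out_{L_i}(P\cap L_i)$. By Kondrat'ev's theorem, only the factors $\Sp_{2k}(q_i)$ with $q_i\equiv\pm3\pmod8$ contribute, and they contribute $3^{t(k)}$; this is also true for $\SL_2(3)$.

In such a factor, the Sylow normaliser lies in $\SL_2(q_i)\wr S_k$. Its quotient of order $3^{t(k)}$ is generated by elements of order $3$ of $\SL_2(3)\leq\SL_2(q_i)$, acting diagonally along the orbits of a Sylow $2$-subgroup of $S_k$. An outer diagonal automorphism is given by $\mathrm{diag}(\delta,\dots,\delta)$, where $\delta\in\GL_2(q_i)$ normalises $Q_8$ and has non-square determinant. It inverts this quotient. If the factor is not special, then $P$ induces an outer diagonal automorphism on it, and so the factor contributes no fixed points. This proves (i).

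The cokernel of $L\to\bL_{\rm ad}^F$ is $H^1(F,\Z(\bL))$, which is a quotient of $H^1(F,\Z(\bX))$. If there are $j$ special factors, then this cokernel maps onto $C_2^j$. This proves (ii), except that two special factors might occur in type $D_n$ with $n\geq4$.

In that case, consider the Levi subgroup $\prod_i\GL_{a_i}(\pm q^{d_i})\times\SO(V_0)$ of $\SO(V)$ corresponding to $\bL$, where $\GL_a(-x)$ means $\mathrm{GU}_a(x)$. The image of $L$ is the kernel of the spinor norm in this group. Each non-trivial direct factor contains a maximal torus of the special orthogonal group of its support, so the spinor norm is non-trivial on it. Special factors can only come from direct factors $\GL_2(\pm q^d)$ or $\SO_4^+(q)$. If there were two special factors, there would be at least two direct factors, and $L$ would project onto each. But $\GL_2(\pm q^d)$ and $\SO^+_4(q)$ induce outer diagonal automorphisms on each of their $\SL_2$ factors. This is a contradiction.
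\end{proof}

In types $B_n$ with $n\geq3$, $D_n$, ${}^2D_n$ and ${}^3D_4$, a special factor has $k_i\leq2$. So \eqref{ebound} gives $e\leq3$, and these types do not occur.

\begin{lem}
Theorem \ref{qs} holds for $X=\Sp_{2n}(q)$ with $n\geq2$.
\end{lem}

\begin{proof}
The natural module decomposes as $V_0\perp V_1$, where $\dim V_0=2k$ and $L=\Sp(V_0)\times M$. Here $M$ is a Levi subgroup of $\Sp(V_1)$ that is a product of general linear and unitary groups. By \eqref{ebound} we have $e\leq3^{t}$ with $t=t(k)$. Hence $t\geq2$ and $k\geq t+1$. If $k=n$, then $B$ is principal, $m=1$ and $\chi(1)\geq(q^n-1)/2\geq3^t\geq\psi(1)$.

Let $k<n$, and write $D=D_0\times D_1$ with $D_0\leq\Sp(V_0)$ and $D_1\leq M$. Extend scalars to $\overline{\mathbb F}_q$. As a $D$-module, $V_0$ is a sum of pairwise non-isomorphic self-dual irreducible modules, one for each non-zero binary digit of $k$. None of them occurs in $V_1$, because $-1_{V_0}\in D$. Also $V_1\cong W\oplus W^*$ for some module $W$. So $V_0$ is the sum of the self-dual constituents of odd multiplicity, and therefore
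\[N\leq H=\Sp(V_0)\times\Sp(V_1)=\C_X(-1_{V_0}).\]

Write $b^H=c_0\otimes c_1$. The block $c_0$ has maximal defect and $\C_{\Sp(V_0)}(D_0)=\Z(D_0)$, so $c_0$ is principal. By \cite[Theorem 3.2]{BM}, $c_1$ is labelled by the semisimple element with the same non-trivial eigenvalues as $s$. Its centraliser is dual to $M$. By (L1) and (L2), $c_1$ is the only block with this label, and so it contains the semisimple character of degree $|\Sp(V_1):M|_{q'}$, which has height zero. Thus $m=m(c_1)\leq|\Sp(V_1):M|_{q'}$ by Lemma \ref{local}. Now \eqref{ss} gives
\[\chi(1)\geq|X:H|_{q'}\,m\geq q^{2k(n-k)}m\geq3^tm\geq\psi(1).\qedhere\]
\end{proof}

\begin{lem}
Theorem \ref{qs} holds for $X=\SL_n(\varepsilon q)$, where $\varepsilon=\pm1$.
\end{lem}

\begin{proof}
We have $L=\wt L\cap X$, where $\wt L=\prod_i\wt L_i$ and $\wt L_i=\GL_{a_i}((\varepsilon q)^{d_i})$. The factor $\wt L_i$ acts on a summand $V_i$ of the natural module, of dimension $n_i=a_id_i$. The group $\widehat L$ permutes the $V_i$, and the odd number $\kappa$ divides both $n$ and $q-\varepsilon$.

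Suppose first that $\widehat L$ fixes every $V_i$. Then it acts on $\wt L$ by products of inner automorphisms and field automorphisms of odd order. These field automorphisms centralise a Sylow $2$-subgroup $\wt P$ of $\wt L$, and we may take $D=\wt P\cap L$. So $\Out_{\widehat L}(D)\leq\Out_{\wt L}(D)$. Since $\wt L=L\wt P\C_{\wt L}(\wt P)$, the odd part of $|\Out_{\wt L}(D)|$ is $|\Out_L(D)|$, which is at most $3$ by Lemma \ref{levi}. This contradicts $e\geq5$.

Hence three of the $V_i$ have the same dimension $v$. The determinant is surjective on each $\wt L_i$, so $L$ projects onto $\wt L_i\times\wt L_j$ whenever $i\neq j$. In particular there is no special factor, and $5\leq e\leq\kappa$. It follows that $n\geq5$ and $q\geq2\kappa-1\geq9$. Moreover,
\begin{equation}\label{gap}
n^2-\sum_in_i^2\geq n^2-3v^2-(n-3v)^2=6v(n-2v)\geq6n-12.
\end{equation}
The order formulas and \eqref{ss} give
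\[\chi(1)\geq\frac{3}{4\kappa}\,(1+q^{-1})^{-n}\,q^{(n^2-\sum n_ia_i)/2}.\]

Next we bound $m$. Extend scalars to $\overline{\mathbb F}_q$. Since $D$ projects onto a Sylow $2$-subgroup of $\wt L_i\times\wt L_j$, distinct $V_i$ have no common $D$-constituent. A Sylow $2$-subgroup of $\GL_a(\pm x)$, for $x$ odd, is multiplicity-free on the natural module. Indeed, this is already true for the $2$-part of a maximal torus containing a Sylow $\Phi_1$- or $\Phi_2$-torus, chosen according to $x$ modulo $4$. So each $D$-constituent of $V_i$ has multiplicity at most $d_i$. The centraliser of $D$ in the algebraic group $\GL_n$ is therefore a product of general linear groups, of dimension at most $\sum n_id_i$ and of rank at most $n$.

By its definition, $m$ is at most the sum of the irreducible character degrees of $\C_X(D)$. This is at most the corresponding sum for $\C_{\GL_n(\varepsilon q)}(D)$. For $\GL_c(\pm x)$ that sum is at most $x^{c(c+1)/2}(1+x^{-1})^c$, by \cite{Gow} and \cite{TV}. Therefore
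\[m\leq(1+q^{-1})^n\,q^{(n+\sum n_id_i)/2}.\]
Using $a_i+d_i\leq n_i+1$ and \eqref{gap}, we obtain
\[\frac{\chi(1)}{m}\geq\frac3{4\kappa}(1+q^{-1})^{-2n}q^{2n-6}\geq\frac{q^4}{4\kappa}\geq\kappa\geq e.\]
So $\chi(1)\geq em\geq\psi(1)$.
\end{proof}

\begin{lem}
Theorem \ref{qs} holds if $\bX$ has exceptional type.
\end{lem}

\begin{proof}
In type $G_2$ the block $B$ is not principal, by \eqref{ebound}. Let $z\in\Z(D)$ be an involution. Then $D$ is a defect group of a non-principal block of $\C_X(z)\cong\SO_4^+(q)$. By (L1), which also holds in this group, and (L2), $D$ is a Sylow $2$-subgroup of a torus of rank $2$ or of $\GL_2(\pm q)$. So $D$ is generated by two elements, a contradiction.

Now let $\bX$ have rank $r\geq4$. Let $\nu$ and $\nu_s$ be the numbers of positive roots of $\bX$ and of the connected centraliser of $s$. By inspection of the root subsystems, one of the following holds.
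\begin{itemize}
\item[(a)] The connected centraliser of $s$ is a Levi subgroup. In type $E_8$, this Levi subgroup has type $E_7$ or $E_8$.
\item[(b)] It has type $2A_2$ in $F_4$, type $3A_2$ in $E_6$, or type $A_5A_2$ or $3A_2$ in $E_7$. Here $3$ divides the order of $s$, so $q\geq5$.
\item[(c)] $\bX$ has type $E_8$ and $\nu_s\leq42$.
\end{itemize}

We show that (a) is impossible. If the unipotent block in (L1) is principal, then $e\leq3$ by \eqref{ebound} and Lemma \ref{levi}. If it is not principal, then $\kappa=1$. If it has central defect, then $e=1$. By (L2), only $\bL$ of type $E_7$ or $E_8$ remains. In type $E_7$, the group $D\cap L_0$ is generated by two elements. An element of odd order of $\N_L(D)$ that centralises $D\cap L_0$ also centralises $D$, since $L/L_0$ is abelian. So $e\leq3$.

In type $E_8$, let $A$ be as in (L2). A reflection acts non-trivially on $A/A^2$ and on $\Omega_1(A)$. Hence $D$ is generated by three elements, and $e$ divides $21$. Also $\Omega_1(A)\leq\Phi(D)\leq A$. An automorphism $x$ of order $7$ would centralise $\Phi(D)$ and satisfy $[D,x]=D$. The three subgroups lemma would then give $\Phi(D)\leq\Z(D)$, which is false. So again $e\leq3$.

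In cases (b) and (c), the order formulas and \eqref{ss} give
\[\chi(1)\geq\frac{4}{5c}\,(1+q^{-1})^{-r}q^{\nu-\nu_s},\]
where $c=3$ in type $E_6$ and $c=1$ otherwise. Use bars for images in $S$, and let $z\in\Z(\overline D)$ be an involution. The $2$-rank of $S$ is at most $r+1$ by \cite{Gri}, so $z$ has fewer than $2^{r+1}$ conjugates under $\overline N$. Therefore
\[\psi(1)^2\leq|\overline N|<2^{r+1}|\C_{\overline N}(z)|.\]
We bound $|\C_{\overline N}(z)|$ by the order of an involution centraliser \cite[Table 4.5.1]{GLS}. In type $F_4$ we need a little more. There the centraliser either has order less than $q^{24}$ or is $\mathrm{Spin}_9(q)$. In the second case it does not normalise $D$, so $\C_{\overline N}(z)$ has index at least $q^6$ in it by \cite{LS}. We obtain the following bounds.
\[
\begin{array}{c|c|c|c|c|c}
\text{type}&q\geq&\nu-\nu_s\geq&\chi(1)>&|\C_{\overline N}(z)|\leq&\psi(1)<\\\hline
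F_4&5&18&q^{17}&q^{30}&q^{17}\\
E_6,\ {}^2E_6&5&27&q^{25}&(q+1)q^{45}&q^{25}\\
E_7&5&45&q^{44}&2(q+1)q^{78}&q^{42}\\
E_8&3&78&q^{75}&q^{136}&q^{71}
\end{array}
\]
In each row $\psi(1)<\chi(1)$.
\end{proof}

By the classification of finite simple groups, this completes the proof of Theorem \ref{qs}.

\section{Proof of Theorem \ref{A}}\label{s3}

Let $S$ be a non-abelian simple group with universal covering group $X$. We say that $S$ is \textbf{monotone at $p$} if there is a monotone AM bijection for $(X\rtimes\Aut(X),X,D)$, for every $p$-subgroup $D$ of $X$. This strengthens the inductive Alperin--McKay condition.

\begin{thm}\label{simple}
Every non-abelian simple group is monotone at $2$.
\end{thm}

\begin{proof}
By Theorem \ref{iam}, there is an AM bijection $\Omega$ as in Proposition \ref{green}. Let $\chi\in\Irr_0(X\mid D)$ lie in the block $B$. If $\mu(\chi)=1$, then $\Omega(\chi)(1)=m(B)\leq\chi(1)$. Otherwise $\chi\neq1_X$ and $\mu(\chi)\geq3$, since $\mu(\chi)$ is odd. If $e(B)\leq3$, then Lemma \ref{local} gives
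\[\Omega(\chi)(1)\leq3m(B)\leq\chi(1).\]
If $e(B)\geq5$, apply Theorem \ref{qs} with $\psi=\Omega(\chi)$. Its second alternative is excluded by the equivariance of $\Omega$ and the Frattini argument.
\end{proof}

Theorem \ref{A} follows from Theorem \ref{simple} and the next result, in which $p$ is arbitrary.

\begin{thm}\label{red}
Suppose that every non-abelian simple group involved in $G$ is monotone at $p$. Let $B$ be a $p$-block of $G$ with defect group $D$ and Brauer correspondent $b$. Then there is a bijection $\Irr_0(B)\to\Irr_0(b)$ which does not increase degrees and preserves the character of $\Z(G)$ lying below.
\end{thm}

The argument follows the pattern of the reductions in \cite{Mur,Spa13,NS}, and of \cite{HMN} in the block-free case. We work by induction on $|G:\Z(G)|$. For $\N_G(D)\leq H\leq G$, write $B\succeq b^H$ if there is a bijection $\Irr_0(B)\to\Irr_0(b^H)$ with the two properties in the theorem. If $H<G$, then $b^H\succeq b$ by induction. So it is enough to prove that $B\succeq b^H$ for one such proper subgroup.

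\begin{lem}\label{step1}
Let $\Z(G)<K\trianglelefteq G$ and $H=\N_G(KD)$. Then $B\succeq b^H$.
\end{lem}

\begin{proof}
Let $\Theta$ be an $H$-transversal in the set of $KD$-invariant characters in $\Irr(K)$. For $\theta\in\Theta$, put $T=G_\theta$ and $J=H_\theta$, and use the notation of Lemma \ref{cliff}. Then $\wt J$ is the normaliser of $D^\sharp$ in $\wt T$, and $|\wt T:\Z(\wt T)|\leq|T:K|<|G:\Z(G)|$. By induction there is a bijection $\eta\mapsto\eta'$ from the characters over $\lambda$ in $\Irr_0(\wt T\mid D^\sharp)$ to those in $\Irr_0(\wt J\mid D^\sharp)$, such that $\bl(\eta')^{\wt T}=\bl(\eta)$ and $\eta'(1)\leq\eta(1)$. Put
\[\chi=(\theta*\eta)^G,\qquad\chi'=(\theta*\eta')^H.\]
These characters are irreducible and lie over the same character of $\Z(G)$. By (B1), Lemma \ref{cliff}(i) and the inequality $|H:J|\leq|G:T|$, we have
\begin{equation}\label{three}
\bl(\chi')^G=\bl(\chi),\qquad d(\chi')=d(\chi),\qquad\chi'(1)\leq\chi(1).
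\end{equation}

Every character in $\Irr_0(B)$ arises in this way from a unique pair $(\theta,\eta)$. Indeed, by (B1) and (B2) its Clifford correspondents have height zero, and one of them has defect group $D$. So Lemma \ref{cliff}(ii) gives existence, after conjugating by an element of $H$. Suppose that it arises from both $\theta$ and $\theta^g$. By the same lemma, $KD/K$ and $KD^{g^{-1}}/K$ are both images of defect groups of the Clifford correspondent over $\theta$. They are then $T$-conjugate, so $g\in TH$ and $\theta^g=\theta$. In the same way, every character in $\Irr_0(b^H)$ arises from a unique pair $(\theta,\eta')$.

It remains to show that $\chi\in\Irr_0(B)$ if and only if $\chi'\in\Irr_0(b^H)$. The ``if'' part follows from \eqref{three}. Let $\chi\in\Irr_0(B)$. By (B2), $\chi'$ and $\theta*\eta'$ have height zero and share a defect group of the form $D^g$ with $g\in G$. Since $D^\sharp\trianglelefteq\wt J$, Lemma \ref{cliff}(ii) gives $KD^g=KD$. Hence $g\in H$, and $\bl(\chi')=b^H$ by (B3).
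\end{proof}

\begin{lem}\label{step2}
Let $X\trianglelefteq G$, $Q=D\cap X$ and $H=\N_G(Q)$. If there is a monotone AM bijection $\Omega$ for $(G,X,Q)$, then $B\succeq b^H$.
\end{lem}

\begin{proof}
Let $\Theta$ be an $H$-transversal in $\Irr_0(X\mid Q)$. For $\theta\in\Theta$, the block isomorphism gives a bijection $\xi\mapsto\xi'$ from $\Irr(G_\theta\mid\theta)$ to $\Irr(H_\theta\mid\Omega(\theta))$. It satisfies $\xi'(1)/\Omega(\theta)(1)=\xi(1)/\theta(1)$ and $\bl(\xi')^{G_\theta}=\bl(\xi)$, and it preserves the characters of $\Z(G)$. Since $d(\Omega(\theta))=d(\theta)$ and $|H_\theta:\N_X(Q)|=|G_\theta:X|$, the characters $\chi=\xi^G$ and $\chi'=(\xi')^H$ satisfy \eqref{three}.

By (B2), Lemma \ref{cliff}(ii) and the Frattini argument, every character in $\Irr_0(B)$ lies over a unique member of $\Theta$. Likewise, every character in $\Irr_0(b^H)$ lies over a unique member of $\Omega(\Theta)$. If $\chi'\in\Irr_0(b^H)$, then $\chi\in\Irr_0(B)$ by \eqref{three}. Conversely, if $\chi\in\Irr_0(B)$, then $\chi'$ has height zero and a defect group $D^g$. As $Q\trianglelefteq H$, we have $Q\leq D^g\cap X=Q^g$. So $g\in H$, and $\bl(\chi')=b^H$ by (B3).
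\end{proof}

\begin{lem}\label{step3}
Let $X\trianglelefteq G$ be perfect, with $X/\Z(X)\cong S^n$ for a non-abelian simple group $S$, and let $Q$ be a $p$-subgroup of $X$. Then there is a monotone AM bijection for $(G,X,Q)$.
\end{lem}

\begin{proof}
We use the construction of \cite[Section 6]{NS}. Let $Y$ be the universal covering group of $S$. Choose a monotone AM bijection $\Omega_R$ for one $p$-subgroup $R\leq Y$ in each $\Aut(Y)$-orbit, and transport it to the rest of the orbit. This is well defined by equivariance.

Write $X=Y^n/Z_0$ with $Z_0$ central. We may assume that $Q$ is a defect group, as otherwise both sets of characters are empty. Then the Sylow $p$-subgroup of its preimage is a product $R_1\times\cdots\times R_n$ of defect groups of $Y$. The map $\Omega_{R_1}\times\cdots\times\Omega_{R_n}$ does not increase degrees. It is an AM bijection for $Y^n$ in $Y^n\rtimes\Aut(Y^n)$, because $\geq_b$ is compatible with direct and wreath products \cite[Theorems 5.1 and 5.2]{Spa17}. It preserves central characters, and so descends to an AM bijection for $X$ \cite[Corollary 4.5]{Spa17}. By the butterfly theorem \cite[Theorem 5.3]{Spa17}, the relation $\geq_b$ depends only on the automorphisms induced on $X$, so it holds in $G$. The last two steps do not change any degree.
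\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
We may assume that $D$ is not normal in $G$. Let $K/\Z(G)$ be a chief factor of $G$. By Lemma \ref{step1}, we may assume that $M=KD$ is normal in $G$. If $K/\Z(G)$ were a $p$-group, then $M=D\times\Z(G)_{p'}$, and $D$ would be normal. So $K/\Z(G)$ is not a $p$-group.

Suppose that $D\cap K\leq\Z(G)$. Then $\N_K(D)$ centralises both $D\cap K$ and $D/(D\cap K)$, so $\N_M(D)/\C_M(D)$ is a $p$-group. Every block of $M$ with defect group $D$ therefore has inertial index $1$. By Lemma \ref{local}, any AM bijection for $(G,M,D)$ is monotone, and one exists by Theorem \ref{iam}. Lemma \ref{step2} gives $B\succeq b$.

Otherwise $K/\Z(G)$ is non-abelian, and $K=\Z(G)X$ with $X=K'$ perfect. As $D$ contains $\Z(G)_p$, we have $D\cap K=\Z(G)_p(D\cap X)$. So $Q=D\cap X$ is not central in $X$, and $H=\N_G(Q)$ is a proper subgroup of $G$. Lemmas \ref{step3} and \ref{step2} give $B\succeq b^H$, which completes the proof.
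\end{proof}

\section{Proof of Theorem \ref{B}}\label{s4}

Let $B$ be a $p$-block of $G$ with defect group $D$, and put $N=\N_G(D)$. By a theorem of Brauer, $\dim(B)_p=|G|_p^2/|D|$ and $\dim(b)_p=|N|_p^2/|D|$. So Theorem \ref{B} is equivalent to the inequality
\[\dim(B)\geq|G:N|_p^2\,\dim(b).\]

\begin{proof}[Proof of Theorem \ref{B}]
Choose a Sylow $p$-subgroup $P$ of $G$ such that $R=\N_P(D)$ is a Sylow $p$-subgroup of $N$. The bimodule $\Bbbk G1_B$ is a summand of a permutation module, and its vertex is the diagonal subgroup of $D\times D$. It therefore has a $P\times P$-stable basis $\mathcal B$ whose point stabilisers have order at most $|D|$.

For $\varphi\in\Aut(D)$, put $\Delta_\varphi=\{(\varphi(u),u):u\in D\}$. Let $\mathcal B_0$ be the set of basis elements fixed by some $\Delta_\varphi$. The stabiliser of such an element is exactly $\Delta_\varphi$. The number of basis elements fixed by $\Delta_\varphi$ is the dimension of the Brauer quotient of $\Bbbk G1_B$ at $\Delta_\varphi$. This quotient is $\Bbbk N_\varphi\Br_D(1_B)=\Bbbk N_\varphi1_b$, where $N_\varphi$ is the set of elements of $N$ inducing $\varphi$ on $D$. Summing over $\varphi$ gives $|\mathcal B_0|=\dim(b)$.

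The group $R\times R$ acts on $\mathcal B_0$ with orbits of length $|R|^2/|D|$. If $(x,y)\in P\times P$ maps one element of $\mathcal B_0$ to another, then it conjugates some $\Delta_\varphi$ to some $\Delta_{\varphi'}$, and so $x,y\in R$. Hence distinct $R\times R$-orbits in $\mathcal B_0$ lie in distinct $P\times P$-orbits, each of length $|P|^2/|D|$. We conclude that $\dim(B)=|\mathcal B|\geq|P:R|^2\dim(b)$.
\end{proof}

Theorem \ref{B} suggests a strengthening of Giannelli's conjecture. It holds for $p$-solvable groups by \cite{MR}, but our reduction does not prove it in general, even for $p=2$.

\begin{que}
Is there always a bijection $\Omega:\Irr_0(B)\to\Irr_0(b)$ such that $\Omega(\chi)(1)_{p'}\leq\chi(1)_{p'}$ for every $\chi\in\Irr_0(B)$?
\end{que}

\end{document}
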